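\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\sO}{\mathscr{O}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\fra}{\mathfrak{a}}
\newcommand{\frb}{\mathfrak{b}}
\newcommand{\frp}{\mathfrak{p}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[$F$-jumping numbers and finite length]{Discreteness of $F$-jumping numbers by a finite length argument}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{13A35, 14F18}
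\keywords{Test ideals, $F$-jumping numbers, anticanonical algebra, multiplier ideals}

\begin{abstract}
We give an elementary proof of the theorem of Graf and Schwede that $F$-jumping numbers are discrete if the anticanonical algebra is finitely generated off a finite set. The proof takes place on an affine variety, and consists of a degree count and the fact that a module of finite length has no infinite chain of submodules. The same idea yields their theorem on multiplier ideals and their stabilization theorem. No vanishing theorem is used.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a normal variety, $\Delta \ge 0$ a $\bQ$-divisor and $\fra \subseteq \sO_X$ a nonzero coherent ideal. These data determine a family of ideals that shrinks as a real parameter $t \ge 0$ grows: the test ideals $\tau(X,\Delta,\fra^t)$ in positive characteristic, and the multiplier ideals $\mJ(X,\Delta,\fra^t)$ in characteristic zero. One calls $t>0$ an \emph{$F$-jumping number}, respectively a \emph{jumping number}, if the ideal at $t$ differs from the ideal at every $s<t$.

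Discreteness of $F$-jumping numbers goes back to \cite{BMS08} for smooth varieties. It was extended to singular ones in \cite{BSTZ10, Bli13, KSSZ14}, among other places, and by \cite{CEMS18} it holds if the anticanonical algebra
\[ \sR := \bigoplus_{m \ge 0} \sO_X\big(\lfloor -m(K_X+\Delta) \rfloor\big) \]
is finitely generated. On a general normal variety the jumps can be irrational, in either characteristic \cite{Urb12, Aji26}, and in characteristic zero they can accumulate \cite{HU26}. Building on work of Urbinati \cite{Urb12} and Graf \cite{Gra16} on multiplier ideals, Graf and Schwede showed that discreteness survives if finite generation fails only at isolated points. The purpose of this note is to give a short proof of their result.

\begin{theoremA}[{\cite[Theorem A]{GS18}}]
Let $(X,\Delta,\fra)$ be as above, over an $F$-finite field of characteristic $p>0$. If $\sR$ is finitely generated outside a finite set $W$ of closed points, then every bounded interval contains only finitely many $F$-jumping numbers of $(X,\Delta,\fra)$.
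\end{theoremA}

We also reprove its companion for multiplier ideals.

\begin{theoremB}[{\cite[Theorem B]{GS18}}]
Let $(X,\Delta,\fra)$ be as above, over a field of characteristic zero. If $\sR$ is finitely generated outside a finite set $W$ of closed points, then every bounded interval contains only finitely many jumping numbers of $(X,\Delta,\fra)$.
\end{theoremB}

The proofs in \cite{GS18} compactify $X$ and show that the ideals in question, twisted by one ample divisor, are globally generated at every point of $X$, including the points of $W$. To reach those points, one constructs subsheaves of the anticanonical sheaves with cokernels supported on $W$, and lifts sections from the cokernels. The vanishing needed for this comes from a blowup together with the theorems of Fujita and Serre, and Castelnuovo--Mumford regularity then gives generation.

Our observation is that generators at the points of $W$ are not needed. Suppose that each ideal in a chain contains a smaller ideal which agrees with it outside $W$, and that only finitely many smaller ideals occur. Then the chain is confined to finitely many modules of finite length, so it is finite (Lemma~\ref{lem.length}). The smaller ideals are easy to find. For a test ideal on an affine variety, we take the ideal generated by its elements of bounded degree. For a multiplier ideal, we take an approximation computed on a single resolution. This bypasses the global generation theorem \cite[Theorem 3.1]{GS18}, which we neither use nor reprove.

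The other ideas are known. Passing to subsheaves with cokernel supported on $W$ comes from \cite{Urb12, Gra16, GS18}. That a $p^{-1}$-linear map contracts degrees is due to Anderson \cite{And00}. Degree bounds were used to prove discreteness by Blickle, Musta\c{t}\u{a} and Smith \cite{BMS08}, and on singular varieties in \cite{BSTZ10, Bli13}. For graded rings, Katzman, Schwede, Singh and Zhang obtained such bounds from generators of the anticanonical algebra \cite[Theorem 6.4]{KSSZ14}. We prove the estimates that we need from scratch.

The argument for Theorem A also gives stabilization in the style of Hartshorne--Speiser--Lyubeznik--Gabber.

\begin{theoremC}
Let $X$, $\Delta$ and $W$ be as in Theorem A, and let $g \ge 1$ be an integer such that $(p^g-1)\Delta$ is integral. For $e \ge 0$ divisible by $g$, let $J_e$ be the image of evaluation at $1$,
\[ \mathscr{H}\!om_{\sO_X}\big(F^e_*\sO_X((p^e-1)\Delta), \sO_X\big) \longrightarrow \sO_X. \]
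Then $J_e = J_{e+g}$ for all but finitely many such $e$.
\end{theoremC}

The case $\Delta=0$, $g=1$ is \cite[Theorem C]{GS18}, and a version with a boundary is anticipated in the introduction of that paper. For $W=\emptyset$, see \cite[Theorem C]{CEMS18}.

\section{Preliminaries}

This section recalls the definitions and puts them in the form that we use. Nothing in it is new.

\begin{convention}\label{conv}
A variety is an integral separated scheme of finite type over a field $k$. A family of ideal sheaves is finite if its restriction to each member of a finite open cover is finite. We will prove all three theorems by showing that such a family is finite, so from now on $X=\Spec R$ is affine, with function field $L$. For a $\bQ$-divisor $D$, write $R(D) = H^0(X,\sO_X(\lfloor D\rfloor)) \subseteq L$. Since $X$ is affine, we can choose $K_X \ge 0$. Then
\[ \omega := R(K_X) \supseteq R \qquad\text{and}\qquad I_m := R\big(-m(K_X+\Delta)\big) \subseteq R \quad (m \ge 0). \]
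The $I_m$ are ideals with $I_0=R$ and $I_mI_{m'} \subseteq I_{m+m'}$, and $\sR$ is the sheaf associated to $\bigoplus_m I_m$. Two ideals \emph{agree outside $W$} if they have the same localization at every prime not in $W$. A \emph{chain} is a set totally ordered by inclusion.
\end{convention}

\subsection{Grothendieck duality}

Let $k$ be $F$-finite of characteristic $p>0$. We always write $q=p^e$. An element of $\Hom_R(F^e_*M,M')$ is the same as a \emph{$p^{-e}$-linear} map $\phi\colon M \to M'$, that is, an additive map with $\phi(r^qv)=r\phi(v)$ for $r \in R$ and $v\in M$. Such a map takes submodules to submodules. It extends to localizations by $\phi(v/s)=\phi(s^{q-1}v)/s$, and taking images commutes with localization.

Duality for the Frobenius morphism provides a $p^{-1}$-linear trace map $T\colon\omega\to\omega$ such that
\[ F^e_*\omega \longrightarrow \Hom_R(F^e_*R,\omega), \qquad u \longmapsto T^e(u\,\cdot\,), \]
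is an isomorphism for every $e \ge 0$; see \cite[Sections 3 and 4]{BS13}. Extending $T$ to $L$, one gets the usual description
\begin{equation}\label{eq.duality}
\Hom_R\big(F^e_*R(\lceil (q-1)\Delta\rceil),R\big) = \big\{\, T^e(u\,\cdot\,) \;\big|\; u \in I_{q-1} \,\big\}.
\end{equation}
Indeed, localizing the isomorphism shows that every $p^{-e}$-linear map $L \to L$ is $T^e(u\,\cdot\,)$ for a unique $u\in L$. At a height one prime $\frp$, let $f$ generate $\omega_\frp$ and let $h$ generate $R(\lceil (q-1)\Delta\rceil)_\frp$. Then
\[ T^e(uhR_\frp) \subseteq R_\frp \iff T^e(uhf^qR_\frp) \subseteq \omega_\frp \iff uhf^q \in \omega_\frp \iff u \in (I_{q-1})_\frp. \]
As $R$ is normal, \eqref{eq.duality} follows.

\subsection{Test ideals}

The test ideal $\tau_t = \tau(X,\Delta,\fra^t)$ is the smallest nonzero ideal $J \subseteq R$ such that $\phi(\fra^{\lceil t(q-1)\rceil}J) \subseteq J$ for all $e \ge 0$ and all $\phi$ in \eqref{eq.duality}. It exists and commutes with localization \cite[Theorem 3.18 and Proposition 3.23]{Sch11}. By minimality, $\tau_t \subseteq \tau_s$ for $s \le t$. For any nonzero $c \in \tau_t$ we have
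\begin{equation}\label{eq.tau}
\tau_t = \sum_{e \ge 0} T^e\big(c\,\fra^{\lceil t(p^e-1)\rceil} I_{p^e-1}\big),
\end{equation}
which is the form of the definition adopted in \cite{GS18}. To check this, note that the sum contains $c$ and lies in $\tau_t$. It also satisfies the condition imposed on $J$, because $T^e(u\,T^{e'}(v)) = T^{e+e'}(u^{p^{e'}}v)$ and $p^{e'}(p^e-1)+(p^{e'}-1)=p^{e+e'}-1$.

\subsection{Multiplier ideals}

Let $k$ have characteristic zero. We follow \cite[Section 4]{dFH09} and \cite[Definition 2.19]{CEMS18}. Given $m \ge 1$ with $m\Delta$ integral, take a log resolution $\pi\colon Y \to X$ of $I_m$ and $\fra$. Write $I_m\sO_Y=\sO_Y(-E_m)$ and $\fra\sO_Y=\sO_Y(-Z)$, choose $K_Y$ with $\pi_*K_Y=K_X$, and set
\begin{equation}\label{eq.mult}
\mJ_m(t) = H^0\big(Y,\sO_Y(\lceil K_Y - \tfrac1m E_m - tZ\rceil)\big).
\end{equation}
This is an ideal of $R$ which does not depend on $\pi$, and $\mJ_m(t) \subseteq \mJ_{\ell m}(t)$ for $\ell \ge 1$. The multiplier ideal is the largest of these ideals. Thus $\mJ(X,\Delta,\fra^t)=\bigcup_{\ell \ge 1}\mJ_{\ell m}(t)$ for any such $m$.

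\section{Chains of ideals at isolated non-finitely generated points}

The following lemma is the only place where the finiteness of $W$ matters.

\begin{lemma}\label{lem.length}
Let $W$ be a finite set of maximal ideals of a Noetherian ring $R$, and let $\mathcal C$ be a chain of ideals. Suppose that each $J \in \mathcal C$ contains an ideal $J'$ which agrees with $J$ outside $W$, and that only finitely many different $J'$ occur. Then $\mathcal C$ is finite.
\end{lemma}

\begin{proof}
Fix one of the ideals $J'$, and let $Q$ be the largest submodule of $R/J'$ supported in $W$. It is finitely generated with zero-dimensional support, so it has finite length. The ideals $J$ belonging to this $J'$ give a chain of distinct submodules $J/J' \subseteq Q$. Hence there are finitely many of them.
\end{proof}

For the rest of this section, $k$ is $F$-finite of characteristic $p>0$. Fix generators $x_1,\dots,x_n$ of the $k$-algebra $R$, and generators $w_1=1,w_2,\dots,w_r$ of the $R$-module $\omega$. For real $d \ge 0$, let $R_d \subseteq R$ be the $k$-span of the monomials of degree at most $d$ in the $x_i$, and put
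\[ V_d = R_dw_1+\dots+R_dw_r \subseteq \omega. \]
The spaces $V_d$ are finite-dimensional and exhaust $\omega$. Moreover $R_d \subseteq V_d$ and $R_dV_{d'} \subseteq V_{d+d'}$.

\begin{lemma}[{cf.~\cite{And00}, \cite[Section 4]{Bli13}}]\label{lem.degree}
There is a constant $b$ such that, for all $d,e \ge 0$, if a submodule $M \subseteq \omega$ is generated by elements of $V_d$, then $T^e(M)$ is generated by elements of $V_{d/p^e+b}$.
\end{lemma}

\begin{proof}
Let $B \subseteq R_{np}$ be the finite set of products $\lambda x_1^{\alpha_1}\cdots x_n^{\alpha_n}$, where $0 \le \alpha_i<p$ and $\lambda$ runs through a basis of $k$ over $k^p$. Dividing exponents by $p$ with remainder, we can write any $f \in R_d$ as $f=\sum_{\mu \in B} f_\mu^p\,\mu$ with $f_\mu \in R_{d/p}$. Then
\begin{equation}\label{eq.expand}
T(fv)=\sum_{\mu \in B} f_\mu\,T(\mu v) \qquad\text{for all } v \in \omega.
\end{equation}
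Choose $b_0$ so that $V_{b_0}$ contains the finitely many elements $T(\mu w_j)$. Taking $v=w_j$ in \eqref{eq.expand} gives $T(V_d) \subseteq V_{d/p+b_0}$ for all $d$.

If $M$ is generated by elements $v \in V_d$, then by \eqref{eq.expand} the module $T(M)$ is generated by the elements $T(\mu v) \in T(V_{d+np}) \subseteq V_{d/p+n+b_0}$. Iterating, and using $1+p^{-1}+p^{-2}+\dots \le 2$, we see that $b=2(n+b_0)$ works.
\end{proof}

\begin{theorem}\label{thm.chain}
Assume that $\sR$ is finitely generated outside a finite set $W$ of closed points, and fix $\gamma \ge 0$. Let $\mathcal C$ be a chain of ideals, each of the form
\[ J=\sum_{e \ge 0} T^e(\frb_e I_{p^e-1}) \]
for some ideals $\frb_e$ (depending on $J$) generated by elements of $R_{\gamma p^e}$. Then $\mathcal C$ is finite.
\end{theorem}

\begin{proof}
Since $X \setminus W$ is quasi-compact, there is an $N$ such that $\sR$ is generated over $X \setminus W$ by its pieces of degree at most $N$. Choose $\delta$ so that $I_1,\dots,I_N$ are generated by elements of $R_\delta$, and let $I'_m \subseteq I_m$ be the ideal generated by $I_m \cap R_{\delta m}$. It contains every product $I_{m_1}\cdots I_{m_s}$ with $1 \le m_i \le N$ and $\sum m_i=m$. Hence $I'_m$ agrees with $I_m$ outside $W$.

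Put $V=V_{\gamma+\delta+b}$, with $b$ as in Lemma~\ref{lem.degree}. For $J \in \mathcal C$, let $J'$ be the ideal generated by $J \cap V$. The subspaces $J \cap V$ form a chain in the finite-dimensional space $V$, so only finitely many $J'$ occur.

The ideal $\frb_eI'_{p^e-1}$ is generated by elements of $R_{(\gamma+\delta)p^e}$. By Lemma~\ref{lem.degree}, its image under $T^e$ is generated by elements of $V$, and these lie in $J$. Therefore
\[ \sum_{e \ge 0} T^e(\frb_eI'_{p^e-1}) \;\subseteq\; J' \;\subseteq\; J \;=\; \sum_{e \ge 0} T^e(\frb_eI_{p^e-1}). \]
The two sums agree outside $W$, since $T^e$ commutes with localization. So $J'$ agrees with $J$ outside $W$, and Lemma~\ref{lem.length} applies.
\end{proof}

\section{Proof of main results}

We keep Convention~\ref{conv}. Different jumping numbers give different ideals. For Theorems A and B it is thus enough to show that, for each integer $t_0 \ge 1$, only finitely many ideals occur as $t$ runs through $[0,t_0]$.

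\begin{proof}[Proof of Theorem A]
Pick a nonzero $c \in \tau_{t_0}$. For every $t \in [0,t_0]$ we have $c \in \tau_t$, so \eqref{eq.tau} holds with this $c$. Choose $a$ such that $R_a$ contains $c$ and a set of generators of $\fra$. As $1+\lceil t(p^e-1)\rceil \le t_0p^e$, the ideal $\frb_e=c\,\fra^{\lceil t(p^e-1)\rceil}$ is generated by elements of $R_{at_0p^e}$. By Theorem~\ref{thm.chain} with $\gamma=at_0$, the chain $\{\tau_t \mid 0 \le t \le t_0\}$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem B]
Every sufficiently divisible Veronese subalgebra of a finitely generated graded algebra is generated in degree one \cite[III, \S1, no.~3]{Bou}. Applying this on a finite affine cover of $X \setminus W$, we find an $m$ such that $m\Delta$ is integral and $I_{\ell m}$ agrees with $I_m^\ell$ outside $W$ for all $\ell \ge 1$. On a common log resolution of $I_m$, $I_{\ell m}$ and $\fra$, we then have $E_{\ell m}=\ell E_m$ over $X \setminus W$. By \eqref{eq.mult}, the ideals $\mJ_{\ell m}(t)$ and $\mJ_m(t)$ agree outside $W$. Hence for every $t$, the multiplier ideal $\mJ(X,\Delta,\fra^t)$ contains $\mJ_m(t)$ and agrees with it outside $W$.

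Since $m$ is fixed, one resolution computes $\mJ_m(t)$ for all $t$. On it, the divisor $\lceil K_Y-\frac1mE_m-tZ\rceil$ takes finitely many values for $t \in [0,t_0]$, and so does $\mJ_m(t)$. By Lemma~\ref{lem.length}, the chain $\{\mJ(X,\Delta,\fra^t) \mid 0 \le t \le t_0\}$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $g$ divide $e$. The map $v \mapsto v^{p^g}$ fixes $1$ and sends $R((p^e-1)\Delta)$ into $R((p^{e+g}-1)\Delta)$. Precomposing with it shows that $J_{e+g} \subseteq J_e$. By \eqref{eq.duality} we have $J_e=T^e(I_{p^e-1})$. This has the form required in Theorem~\ref{thm.chain} with $\gamma=0$: take $\frb_e=R$ and $\frb_{e'}=0$ for $e' \ne e$. So the descending sequence $J_0 \supseteq J_g \supseteq J_{2g} \supseteq \cdots$ has only finitely many different terms.
\end{proof}

\end{document}
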